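\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\vol}{vol}
\title{The Number of Neighborly Simplices in $\R^d$ for Large $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of $d$-simplices in $\R^d$ is neighborly if any two of its members meet in a set of dimension $d-1$. Let $S_d$ be the largest size of such a family. The conjecture $S_d=2^d$ was recently disproved. We show that $S_d$ nevertheless obeys an exact formula: there are rational numbers $c,e_0,e_1$ such that $S_d=c\,2^d-e_{d\bmod 2}$ for all sufficiently large $d$. In all these dimensions the maximum is attained by families assembled from at most three fixed configurations. The proof rests on a splitting theorem for codes over $\{0,1,*\}$. It does not give the values of the constants.
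\end{abstract}

\section{Introduction}

A \emph{word} is a sequence over $\{0,1,*\}$ in which all but finitely many entries are stars. We identify a word $v$ with the set of its \emph{letters}, the pairs $(j,\varepsilon)$ with $v_j=\varepsilon\in\{0,1\}$, so that $|v|$ is the number of letters. The word \emph{uses} the position $j$ if $v_j\ne*$. For a set $J$ of positions, $v\cap J$ and $v\setminus J$ consist of the letters of $v$ inside and outside $J$. The letter \emph{opposite} to $a=(j,\varepsilon)$ is $a'=(j,1-\varepsilon)$, and two words \emph{clash} at $j$ if they have opposite letters there. A finite set of words is a \emph{neighborly code}, or simply a \emph{code}, if any two of its words clash at exactly one position. It is a \emph{$k$-code} if each word has $k$ letters. A code \emph{splits} if some position is used by all its words.

A family of $d$-simplices in $\R^d$ is \emph{neighborly} if any two of its members have a $(d-1)$-dimensional intersection. The problem of finding the largest size $S_d$ of such a family goes back to Bagemihl \cite{Bag} and Baston \cite{Bas}. Zaks proved that $S_d\ge2^d$ \cite{Z81} and that $S_3=8$ \cite{Z91}. The upper bound $2^{d+1}$ of Perles \cite{Per} was lowered by one in \cite{AZ} and by two in \cite{KP}, and Kisielewicz \cite{K} showed that $2^{d+1}-S_d\to\infty$. It was long conjectured that $S_d=2^d$. Recently Grytczuk, Kisielewicz and Przes{\l}awski \cite[Theorems A and C]{GKP} found $18$ neighborly simplices in $\R^4$ and proved that
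\begin{equation}\label{known}
\tfrac98\,2^d\le S_d<\tfrac{35}{23}\,2^d\qquad(d\ge4).
\end{equation}
Their lower bound comes from one exceptional configuration by repeated doubling. This leaves open the possibility that ever larger dimensions contain ever better configurations, so that $S_d$ follows no formula at all. We show that the supply of better configurations runs out.

\begin{theorem}\label{main}
There are rational numbers $c>0$ and $e_0,e_1\ge0$ such that $S_d\le c\,2^d$ for every $d\ge1$, and for all sufficiently large $d$,
\[
S_d=\begin{cases}c\,2^d-e_0&\text{if $d$ is even,}\\ c\,2^d-e_1&\text{if $d$ is odd.}\end{cases}
\]
\end{theorem}

In particular $S_{d+1}=2S_d+O(1)$, and $\sum_dS_dt^d$ is a rational function. By \eqref{known}, $9/8\le c\le35/23$.

We pass from simplices to codes as in \cite{Bas,Per,K}. Given a neighborly family, number the hyperplanes spanned by its facets, and let the two letters at position $j$ stand for the two sides of the $j$-th hyperplane. Each simplex is an intersection of $d+1$ half-spaces and so becomes a word. Two members lie on opposite sides of the hyperplane spanned by their intersection, this hyperplane contains a facet of each, and no other hyperplane separates them. We thus obtain a $(d+1)$-code.

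We keep one piece of geometric information. A \emph{realization} of a $k$-code $V$ assigns to each letter $a$ an affine function $\ell_a$ on $\R^{k-1}$, with $\ell_{a'}=-\ell_a$, so that for every $v\in V$ the functions $\ell_a$, $a\in v$, are linearly independent and have a combination with positive coefficients equal to $1$. For $k\ge2$ this says that the inequalities $\ell_a\ge0$, $a\in v$, define a $(k-1)$-simplex. These simplices need not touch. A small perturbation of a realization is again a realization. If $G_k$ is the largest size of a realizable $k$-code, then
\begin{equation}\label{SG}
S_d\le G_{d+1}.
\end{equation}
A realizable code is \emph{colored} if there are two letters $p,q$ at different positions, the \emph{colors}, such that each word contains exactly one of them and neither $p'$ nor $q'$ occurs. Let $G^{(2)}_k$ be the largest size of a colored $(k+1)$-code. Theorem \ref{main} will be deduced from the following result.

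\begin{theorem}\label{codes}
The limits $\gamma_1=\lim G_k/2^k$ and $\gamma_2=\lim G^{(2)}_k/2^k$ exist, and $\gamma_1\ge\frac23\gamma_2$.
\begin{enumerate}
\item[(i)] If $\gamma_1>\frac23\gamma_2$, then for all large $k$ we have $G_k=\gamma_12^k$, and every realizable $k$-code of this size splits.
\item[(ii)] If $\gamma_1=\frac23\gamma_2$, then for all large $k$ we have $G^{(2)}_k=\gamma_22^k$, and $\gamma_12^k-G_k$ depends only on the parity of $k$.
\end{enumerate}
\end{theorem}

The \emph{box} $\breve v$ of a word $v$ is the set of all $0$--$1$ sequences that extend $v$. With respect to fair coin tossing it has measure $2^{-|v|}$. The boxes of a code are disjoint, so its \emph{volume} $\vol(V)=\sum_{v\in V}2^{-|v|}$ is at most $1$. This is the argument of Perles.

A code of volume $1$ with at least two words splits \cite{Kul,SST}. Kisielewicz \cite[Corollary 1]{K} obtained an approximate splitting for certain codes of volume very close to $1$, by an operation he calls inflation. Our codes have volume well below $1$, where splitting fails in general: the code $\{00*,1{*}0,*11\}$ has volume $3/4$. We prove that it returns for extremal codes with long words. The main tool is the Graham--Pollak theorem applied to random restrictions of a code (Lemma \ref{GP}). The restrictions are relatives of inflations. The constructions use the doubling of Zaks \cite{Z81} and the idea from \cite{GKP} that simplices with disjoint bases can be made to touch above the bases. The inequality $S_4\ge18$ is an essential input.

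\section{The Structure of Neighborly Codes}

For a code $V$, a letter $a$, a word $\tau$ and a point $y\in\{0,1\}^J$, regarded as a word, put
\[
V^a=\{v\in V:a\in v\},\qquad V/\tau=\{v\setminus\tau:v\in V,\ \tau\subseteq v\},
\]
\[
V|y=\{v\setminus y:v\in V\text{ does not clash with }y\}.
\]
All three are codes. We call $V/\tau$ a \emph{link}. The number $\vol(V|y)$ is the conditional measure of the union of the boxes of $V$ given $y$, so its average over $y$ is $\vol(V)$. A position is \emph{mixed} in $V$ if both its letters occur in $V$, and \emph{pure} otherwise. A word of $V$ is \emph{tight} if it uses only mixed positions.

\begin{lemma}\label{pure}
Let $V$ be a code.
\begin{enumerate}
\item[(a)] For every letter $a$, no position mixed in $V/a$ is used by $V/a'$.
\item[(b)] If $P$ is a set of pure positions, then the words $v\setminus P$, $v\in V$, are distinct and form a code. Hence $\sum_v2^{-|v\setminus P|}\le1$, and the words that use no position of $P$ have volume at least $2\vol(V)-1$. In particular, so do the tight words.
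\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[Lemma 1]{K}: otherwise a word of $V^{a'}$ would clash twice with a word of $V^a$. For (b), no clash takes place in $P$, and the deletion at least doubles the volume of each word that uses $P$.
\end{proof}

The Graham--Pollak theorem \cite{GP} states that the edges of the complete graph on $m$ vertices cannot be partitioned into fewer than $m-1$ complete bipartite graphs. The pairs of words that clash at a given position form a complete bipartite graph. Hence a code that uses only positions from $J$ has at most $|J|+1$ words.

\begin{lemma}\label{GP}
For every code $V$ and every finite set $J$ of positions,
\[
\sum_{v\in V}2^{-|v|}\,2^{|v\cap J|}\le|J|+1.
\]
\end{lemma}

\begin{proof}
Choose $y$ at random on the positions outside $J$ that are used by $V$. The left side is the expected number of words of $V|y$, and this code uses only positions from $J$.
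\end{proof}

The next lemma compares a system satisfying these inequalities with a complete binary tree.

\begin{lemma}\label{major}
Let $k\ge2$. Suppose that finitely many words with at most $k$ letters carry weights $w(v)\ge0$ such that $\sum_vw(v)2^{|v\cap J|}\le|J|+1$ for every finite $J$. Let $s_j$ be the total weight of the words using $j$, and let $s=\max_js_j$. Then
\begin{equation}\label{partial}
\sum_{j\in J}s_j\le t-1+(|J|+1)2^{-t}\qquad(t=1,2,\dots),
\end{equation}
\begin{equation}\label{squares}
\sum_js_j^2\le2-2^{1-k}-\tfrac12\min\{1-s,\tfrac12\}.
\end{equation}
\end{lemma}

\begin{proof}
The case $J=\emptyset$ shows that the total weight is at most $1$. Now \eqref{partial} follows from $N\le t-1+2^{N-t}$, which holds for all integers $N$.

The function $\Phi(u)=\sum_j\max\{s_j-u,0\}$ is convex, and $\sum s_j^2=2\int_0^1\Phi$. Let $\Psi$ be the same function for the sequence in which $2^{-i}$ occurs $2^i$ times, $0\le i<k$. Then $\Psi(0)=k$ and $\Psi(2^{-t})=t-1+2^{-t}$ for $0\le t<k$. The function $\Psi$ is linear between these points, and $2\int_0^1\Psi=2-2^{1-k}$.

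We have $\Phi(0)\le k$, and \eqref{partial} with $J=\{j:s_j>2^{-t}\}$ gives $\Phi(2^{-t})\le\Psi(2^{-t})$ for $1\le t<k$. By convexity $\Phi\le\Psi$ on $[0,\frac12]$. Put $s^*=\max\{s,\frac12\}$. Since $\Phi(\frac12)\le\frac12$ and $\Phi$ vanishes on $[s^*,1]$, we have $\int_{1/2}^1\Phi\le\frac14(s^*-\frac12)$, whereas $\int_{1/2}^1\Psi=\frac18$. This proves \eqref{squares}.
\end{proof}

\begin{lemma}\label{random}
Let $v$ be a random word of a code $V$. Put $\varphi_a=\Pr(a\in v)$ and $\sigma_j=\Pr(v\text{ uses }j)$.
\begin{enumerate}
\item[(a)] $\sum_a\varphi_a\varphi_{a'}\le1$ and $\sum_j\sigma_j^2\ge2-2\max_u\Pr(v=u)$.
\item[(b)] Suppose that $V$ is a $k$-code, $v$ is uniformly distributed, and $\vol(V|y)\le K\vol(V)$ for all $y\in\{0,1\}^J$. Then the sum of $\varphi_a^2$ over the letters at positions of $J$ is at most $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum $\sum_a\varphi_a\varphi_{a'}$ is the probability that two independent copies of $v$ are different. Also $\sigma_j^2\ge4\varphi_a\varphi_{a'}$ if $a$ is a letter at $j$. This gives (a).

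The function $f(y)=\vol(V|y)/\vol(V)$ has mean $1$ and $\E f^2\le K$. Its inner product with $(-1)^{y_j}$ is $\varphi_a-\varphi_{a'}$, where $a=(j,0)$. By Bessel's inequality the squares of these differences add up to at most $K-1$. Now use $\varphi_a^2+\varphi_{a'}^2=(\varphi_a-\varphi_{a'})^2+2\varphi_a\varphi_{a'}$ and (a).
\end{proof}

\section{Admissible Classes of Codes}

In this section, we isolate the properties of realizable codes that the proof needs. We begin with a way of raising the dimension.

\begin{lemma}\label{lift}
Let $(\ell_a)$ be a realization of $V$ on $\R^s$. For $h=1,\dots,N$ let $\xi^h_a$ be sufficiently small real numbers with $\xi^h_{a'}=-\xi^h_a$. On $\R^s\times\R^N$ put
\[
\tilde\ell_a(x,t)=\ell_a(x)+\sum_{h=1}^Nt_h\bigl(\xi^h_a-\ell_a(0)\bigr).
\]
Then for each $v\in V$ the functions $\tilde\ell_a$, $a\in v$, and $t_1,\dots,t_N$ define a simplex. At the point where $x=0$ and $t$ is the $h$-th unit vector, $\tilde\ell_a$ takes the value $\xi^h_a$.
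\end{lemma}

\begin{proof}
Linear independence is clear. If $\sum_{a\in v}\lambda_a\ell_a=1$, then
\[
\sum_{a\in v}\lambda_a\tilde\ell_a+\sum_h\Bigl(1-\sum_{a\in v}\lambda_a\xi^h_a\Bigr)t_h=1.\qedhere
\]
\end{proof}

When a colored code is realized in dimension at least $2$, we perturb and change coordinates so that $\ell_p,\ell_q$ are the first two coordinate functions. We always take $\xi^h_p=\xi^h_q=0$, so lifting leaves $\ell_p$ and $\ell_q$ unchanged.

Take two copies of a realizable code on disjoint sets of positions, except that the colors, if there are any, are shared. Lift one copy with $t_1$ and the other with $-t_1$. This gives
\begin{equation}\label{double}
G_{k+1}\ge2G_k\quad(k\ge1),\qquad G^{(2)}_{k+1}\ge2G^{(2)}_k\quad(k\ge2).
\end{equation}
Thus $\gamma_1,\gamma_2$ exist and are the suprema of the corresponding ratios in these ranges of $k$. Next, take a colored $k$-code and a realizable $(k-2)$-code on other positions. Add $p'$ and $q'$ to every word of the latter, and lift it with $t_1=-\ell_p$, $t_2=-\ell_q$. The union is a realizable $k$-code. Hence
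\begin{equation}\label{recur}
G_k\ge G^{(2)}_{k-1}+G_{k-2}\qquad(k\ge3),
\end{equation}
and so $\gamma_1\ge\frac23\gamma_2$.

Let $\cC$ be a class consisting of $k$-codes for all $k\ge1$. We call it \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[($\alpha$)] If a $k$-code $V$ is in $\cC$, then so are its subcodes and its links $V/\tau$ with $|\tau|<k$.
\item[($\beta$)] If $V\in\cC$, if $V\cup\{w\}$ is a $k$-code, and if $w$ uses a position not used by $V$, then $V\cup\{w\}\in\cC$.
\end{enumerate}
We write $g_k=g_k(\cC)$ for the largest volume of a $k$-code in $\cC$.

Let $\cR_1$ be the class of realizable codes, and let $\cR_2$ consist of the codes obtained from colored codes by deleting the colors. Let $\cN$ consist of the $k$-codes none of whose links is a $3$-code with eight words.

These three classes are admissible. For $\cR_1$, a link is realized on the flat where the functions $\ell_a$, $a\in\tau$, vanish. To check ($\beta$), set aside one new letter of $w$. Choose and perturb the functions so that the other $k-1$ letters of $w$ have independent linear parts, and assign to the new letter $1$ minus their sum. The case of $\cR_2$ follows by giving $w$ the color $p$. For $\cN$, a link with eight words that contains what is left of $w$ uses a pure position, so by Lemma \ref{pure}(b) its volume is less than $1$.

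\begin{lemma}\label{fill}
Let $\cC$ be admissible.
\begin{enumerate}
\item[(a)] Let $U\in\cC$ be a $k$-code and let $U\cup X$ be a code, where the words of $X$ have fewer than $k$ letters. Then $\vol(U)+\frac12\vol(X)\le g_k$.
\item[(b)] Let $V\in\cC$ be a $k$-code, $k\ge2$, and let $a$ be a letter. Put $R=V\setminus(V^a\cup V^{a'})$, and let $C$ be the set of mixed positions of $V/a'$. If every word of $R$ has at least two letters in $C$, then
\[
\vol(V/a)+\tfrac12\vol(R|y)\le g_{k-1}\qquad\text{for all }y\in\{0,1\}^C.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replacing a word $w$ by $w\cup\{b\}$ and $w\cup\{b'\}$, with $b$ at a new position, gives a code of the same volume. So we may assume that all words of $X$ have $k-1$ letters. Give each of them one more letter, at a new position of its own, and add them to $U$ one at a time by ($\beta$).

(b) By Lemma \ref{pure}(a), $V/a$ does not use $C$. Hence $(V/a)\cup(R|y)$ is a code, and (a) applies.
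\end{proof}

\begin{lemma}\label{N}
We have $g_k(\cN)\le39/40$ for all $k\ge3$.
\end{lemma}

\begin{proof}
We use induction, starting from $g_3(\cN)\le7/8$. Suppose that $k\ge4$ and that $V\in\cN$ is a $k$-code of volume $\mu=1-h$ with $h<1/40$. Let $m_j$ be the volume of the words using $j$, and let $m_1$ be the largest of these numbers. Lemma \ref{random}(a) gives $\sum m_j^2\ge2\mu^2-2^{1-k}$. By Lemmas \ref{GP} and \ref{major}, $\min\{1-m_1,\frac12\}\le4(1-\mu^2)\le8h$. Thus $m_1\ge1-8h$.

Let $a=(1,0)$ and use the notation of Lemma \ref{fill}(b). Put $\alpha=\vol(V/a)$, $\beta=\vol(V/a')$, $\rho=\vol(R)$. Then $m_1=\frac12(\alpha+\beta)$ and $\mu=m_1+\rho$. Since $\alpha+\rho=\vol(V|a)\le1$, we have $\alpha\le m_1+h$, and hence $\beta\ge m_1-h>3/4$. Likewise $\alpha>3/4$.

The tight words of $V/a'$ therefore have volume greater than $1/2$. A word $z\in R$ clashes with each of them in $C$, and one letter of $z$ clashes with words of volume at most $1/2$. So $z$ has at least two letters in $C$. Moreover, $R|y$ is empty whenever $y$ lies in the box of a tight word. Hence $\vol(R|y)\ge2\rho$ for some $y$, and Lemma \ref{fill}(b) gives $\alpha+\rho\le g_{k-1}$. By symmetry $\beta+\rho\le g_{k-1}$. Thus $\mu\le g_{k-1}\le39/40$, a contradiction.
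\end{proof}

Let $W$ be a nonempty $k$-code and let $P$ be a set of positions pure in $W$. The words $v\cap P$, $v\in W$, are the \emph{patterns} of $(W,P)$. We consider only pairs $(W,P)$ whose patterns have at most $k-3$ letters. Let $\omega(W,P)$ be the largest measure of a union of boxes of at most four patterns. The \emph{index} $\kappa(\cC)$ of a class is the supremum of $\vol(W)/\omega(W,P)$ over the pairs with $W\in\cC$ that have more than one shortest pattern.

\begin{lemma}\label{index}
Let $\cC$ be admissible.
\begin{enumerate}
\item[(a)] If $W\in\cC$ is a $k$-code and $(W,P)$ has a unique shortest pattern, of length $t$, then $\vol(W)\le2^{-t}g_{k-t}(\cC)$.
\item[(b)] $\kappa(\cC)\le\frac23$.
\item[(c)] $\kappa(\cR_1)\le\max\{\frac23\gamma_2,\frac{39}{70}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be the least length of a pattern. Delete the letters in $P$ from all words. Let $U$ be what remains of the words with patterns of length $t$, and $X$ what remains of the others. Then $U$ is a $(k-t)$-code, $U\cup X$ is a code, and
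\[
2^t\vol(W)\le\vol(U)+\tfrac12\vol(X)\le1.
\]
By Lemma \ref{fill}(a), the bound $1$ can be replaced by $g_{k-t}(\cC^*)$ for any admissible class $\cC^*$ containing $U$. In case (a) we have $U\in\cC$, which proves (a).

Let $\pi_1,\pi_2,\dots$ be the shortest patterns. The first two boxes have a union of measure $(2-2^{-|\pi_1\setminus\pi_2|})2^{-t}$. The box of $\pi_i$ adds at least $2^{-t-i+1}$ to the union of the earlier ones, as we see by reversing one letter of $\pi_h\setminus\pi_i$ for each $h<i$. In particular $2^t\omega\ge\frac32$, which proves (b).

Now let $W\in\cR_1$, and let $Q$ be the union of the shortest patterns. If there are exactly two of them and $|Q|=t+1$, take the words with these patterns and pass to the link at $\pi_1\cap\pi_2$. This is a colored code, so $U\in\cR_2$ and $\vol(W)/\omega\le\frac23\gamma_2$. In all other cases $2^t\omega\ge\frac74$.

Suppose that $|Q|\le t+2$. We claim that $U\in\cN$. Otherwise some $U/\tau$ is a $3$-code of volume $1$, and then $|\tau\cup Q|\le k-1$. In a realization of $W$ on $\R^{k-1}$ there is a nonzero direction in which none of the functions $\ell_a$, $a\in\tau\cup Q$, decreases. At each position choose a letter whose function does not decrease in this direction. The resulting sequence lies in the box of a word of $U/\tau$. The simplex of the corresponding word of $W$ is then unbounded, which is absurd. By Lemma \ref{N}, $\vol(W)/\omega\le\frac47\cdot\frac{39}{40}=\frac{39}{70}$.

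Finally, suppose that $|Q|\ge t+3$. Then there are at least four shortest patterns, or there are three and we can number them so that $|\pi_1\setminus\pi_2|\ge2$, or there are two and $|\pi_1\setminus\pi_2|\ge3$. In each case $2^t\omega\ge\frac{15}8$, so $\vol(W)/\omega\le\frac8{15}<\frac{39}{70}$.
\end{proof}

\section{A Splitting Theorem}

\begin{theorem}\label{split}
Let $\cC$ be an admissible class such that $g_2\le g_3\le\cdots$, and let $\gamma=\lim g_k$. Suppose that $\gamma\ge9/16$ and $\gamma>\kappa(\cC)$. Then for all large $k$ we have $g_k=\gamma$, and every $k$-code in $\cC$ of volume $g_k$ splits.
\end{theorem}

We keep these hypotheses throughout the section. We first show that a nearly extremal code nearly splits, and then that the exceptional words can be exchanged for a larger number of others.

\begin{lemma}\label{stable}
Consider a sequence of $k$-codes $V\in\cC$ with $k\to\infty$ and $\vol(V)\to\gamma$. Then one can choose a letter $a$ for each $V$ so that $\vol(V/a)\to\gamma$ and $\vol(V/a')\to\gamma$.
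\end{lemma}

\begin{proof}
All asymptotic notation refers to the given sequence. Let $m_j$ be the volume of the words using $j$, and number the positions so that $m_1\ge m_2\ge\cdots$. Both links at position $1$ have volume at most $\gamma$, and the mean of their volumes is $m_1$. So it suffices to show that $\liminf m_1\ge\gamma$.

Lemma \ref{GP} and \eqref{partial}, with $t=\lceil\log_2(j+1)\rceil$, give $jm_j\le1+\log_2(j+1)$. Therefore
\begin{equation}\label{tail}
\sum_{j>r}m_j^2\le\varepsilon_r:=\sum_{j>r}\frac{(1+\log_2(j+1))^2}{j^2}=O\Bigl(\frac{\log^2r}{r}\Bigr)\qquad(r\ge2).
\end{equation}

\medskip\noindent\textbf{Step 1. The choice of a scale.}
Write $[n]=\{1,\dots,n\}$, and let $F_n(x)=\vol(V|x)$ for $x\in\{0,1\}^n$. These functions form a martingale with values in $[0,1]$, so their increments are orthogonal. Consider the sequence that starts with $2$ and in which $i$ is followed by $2^{i^2}$. The number of its terms up to $k$ tends to infinity. Hence we can choose consecutive terms $n_0<n\le k$ such that
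\begin{equation}\label{flat}
n_0\to\infty,\qquad\E(F_n-F_{n_0})^2=o(1).
\end{equation}
Put $L=\log_2n=n_0^2$ and $N(v)=|v\cap[n]|$. For words $u,v\in V$, possibly equal, write $u\sim v$ if they do not clash in $[n]$, and let $s(u,v)$ be the number of their common letters in $[n]$. For every $U\subseteq V$,
\begin{equation}\label{second}
\E\,\vol(U|x)^2=\sum_{u,v\in U,\ u\sim v}2^{s(u,v)-2k}\qquad(x\in\{0,1\}^n).
\end{equation}
If $u\sim v$, then $u=v$ or the two words clash at a position $j>n$. So $\sum_{u\sim v}2^{-2k}\le2^{-k}+\varepsilon_n=O(L^2/n)$, and
\begin{equation}\label{few}
\sum_{u\sim v,\ s(u,v)<L-n_0}2^{s(u,v)-2k}=O(L^22^{-n_0}).
\end{equation}
By \eqref{second} and \eqref{few}, the words with $N(v)<L-n_0$ have volume $o(1)$. By Lemma \ref{GP}, the words with $N(v)>L+n_0$ have volume at most $(n+1)2^{-L-n_0}=o(1)$. We delete both kinds and keep the notation and the numbering. Then \eqref{tail}--\eqref{few} remain true, $\vol(V)\to\gamma$, and
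\[
L-n_0\le N(v)\le L+n_0\qquad(v\in V).
\]
The numbers $m_j$ can only have decreased, so it suffices to prove that $\liminf\max_jm_j\ge\gamma$ for the new codes.

From now on $x$ is uniform in $\{0,1\}^n$, and $a$ ranges over the letters at positions of $[n]$. Put
\[
F=F_n,\qquad F^a(x)=\vol(V^a|x),\qquad\Delta=\sum_aF^a(F-F^a).
\]
As in \eqref{second}, $\E\Delta=\sum_{u\sim v}2^{s(u,v)-2k}(N(u)-s(u,v))$. The terms with $s(u,v)\ge L-n_0$ contribute at most $2n_0$, and the others contribute $o(1)$ by \eqref{few}. Thus $\E\Delta=o(L)$.

Let $x^j$ be $x$ with the $j$-th coordinate reversed. A multilinear polynomial $f$ of degree at most $D$ on the cube satisfies $\sum_j\E(f(x)-f(x^j))^2\le4D\,\E f^2$, by Parseval's identity (see \cite[Chapter 2]{OD}). Apply this to $f=F-F_{n_0}$, which has degree at most $L+n_0$. By \eqref{flat},
\[
I:=\sum_{j\le n}\E(F(x)-F(x^j))^2\le n_0+4(L+n_0)\,\E f^2=o(L).
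\]
Choose $\theta>0$ with $\theta\to0$ and $I+\E\Delta\le\theta^3L$, and put $\eta=\sqrt\theta$.

\medskip\noindent\textbf{Step 2. A covering inequality.}
Let $\cB_a=\{x:F^a(x)>\theta\}$. For $J\subseteq[n]$, let $\cB_a^J$ be the set of points that agree outside $J$ with a point of $\cB_a$. We claim that for each fixed $J$,
\begin{equation}\label{cover}
\sum_a\Pr(\cB_a^J)\le(|J|+1+o(1))L.
\end{equation}

Fix $y\in\{0,1\}^{[n]\setminus J}$ and consider only the words that do not clash with $y$. Give such a word the weight $\nu(v)=2^{N(v)-k}$, and group the words according to $v\cap J$. A group is \emph{heavy} if its weight is at least $\theta'=\frac12\theta\,3^{-|J|}$. Take a maximal family of heavy groups that clash pairwise in $J$. By the Graham--Pollak theorem it has at most $|J|+1$ members.

Let $\Delta_y$ be the sum of $\Delta(x)$ over all $x$ extending $y$. Two words $u\sim v$ are both compatible with one such $x$, so $\Delta_y\ge\sum_{u\sim v}\nu(u)\nu(v)\,|(u\setminus v)\cap[n]|$. By averaging, the $i$-th chosen group contains a word $v_i$ with
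\begin{equation}\label{rep}
\sum_{u\sim v_i}\nu(u)\,|(u\setminus v_i)\cap[n]|\le\Delta_y/\theta'.
\end{equation}
Suppose that some extension of $y$ lies in $\cB_a$. Then the words that contain $a$ and belong to heavy groups have weight at least $\theta/2$. By maximality, each such word $u$ satisfies $u\sim v_i$ for some $i$. So either $a$ belongs to some $v_i$, or $a$ contributes at least $\theta/2$ to the sum over $i$ of the left sides of \eqref{rep}. The number of such letters $a$ is therefore at most
\[
(|J|+1)\Bigl(L+n_0+\frac{2\Delta_y}{\theta\theta'}\Bigr).
\]
The average of $\Delta_y$ is $2^{|J|}\E\Delta\le2^{|J|}\theta^3L$, and \eqref{cover} follows.

\medskip\noindent\textbf{Step 3. Good words.}
Let $a$ be a letter at position $j$. Let $P_a$ consist of $j$ and the positions of $[n]$ used by $V^{a'}$. By Lemma \ref{pure}(a), these positions are pure in $V^a$. The set $\cD_a=\{x:x^j\in\cB_{a'}\}$ depends only on the coordinates in $P_a$. So for $v\in V^a$ it covers the same fraction of the boxes of $v\cap[n]$ and of $v\cap P_a$. Let $W_a$ be the set of those $v\in V^a$ for which this fraction is at least $1-\eta$. Then
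\[
\eta\sum_a\vol(V^a\setminus W_a)\le\sum_a\E\bigl[F^a\mathbf 1_{x\notin\cD_a}\bigr].
\]
To bound the right side, let $x\notin\cD_a$ and $F^a(x)>0$. There are three cases.
\begin{itemize}
\item If $F^a(x)>2\theta$, then $F(x)-F(x^j)=F^a(x)-F^{a'}(x^j)>\theta$. These terms contribute at most $I/\theta^2$.
\item If $F(x)\le4\theta$, then $\sum_aF^a(x)\le4\theta(L+n_0)$.
\item Otherwise $F(x)-F^a(x)>2\theta$. These terms contribute at most $\E\Delta/(2\theta)$.
\end{itemize}
The total is $O(\theta L)$. Since $\sum_a\vol(V^a)\ge(L-n_0)\vol(V)$, we obtain
\begin{equation}\label{good}
\sum_a\vol(W_a)\ge(\gamma-o(1))L.
\end{equation}

\medskip\noindent\textbf{Step 4. Links of volume close to $\gamma$.}
Put $b_a=\Pr(\cD_a)/(1-4\eta)$. By \eqref{cover} with $J=\emptyset$, we have $\sum_ab_a\le(1+o(1))L$. If $W_a\ne\emptyset$, the patterns of $(W_a,P_a)$ have at most $L+n_0\le k-3$ letters, and $\omega(W_a,P_a)\le b_a$ by the definition of $W_a$.

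Call $a$ \emph{plain} if $(W_a,P_a)$ has a unique shortest pattern $\tau_a$. If $a$ is not plain, then $\vol(W_a)\le\kappa b_a$, where $\kappa=\kappa(\cC)$. If $a$ is plain, put
\[
h_a=2^{-|\tau_a|},\qquad X_a=\{v\in W_a:\tau_a\subseteq v\}.
\]
By Lemma \ref{index}(a), $\vol(W_a)\le\gamma h_a$. We also have
\begin{equation}\label{excess}
h_a+\tfrac12\vol(W_a\setminus X_a)\le b_a.
\end{equation}
Indeed, suppose that $W_a\setminus X_a$ is nonempty and let $\pi$ be one of its shortest patterns. Lemma \ref{pure}(b) gives $2^{-|\pi|}\ge\vol(W_a\setminus X_a)$, and at least half of $\breve\pi$ lies outside $\breve\tau_a$.

Now \eqref{good} yields
\[
(\gamma-o(1))L\le\gamma\sum_ab_a-(\gamma-\kappa)\sum_{a\text{ not plain}}b_a-\gamma\sum_{a\text{ plain}}(b_a-h_a).
\]
Since $\kappa<\gamma$, the last two sums are $o(L)$. With \eqref{good} and \eqref{excess} this gives $\sum_{a\text{ plain}}\vol(X_a)\ge(\gamma-o(1))L$. Consequently
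\begin{equation}\label{links}
\sum_{a\text{ plain}}h_a=(1+o(1))L,\qquad\sum_{a\text{ plain}}\bigl(\gamma h_a-\vol(X_a)\bigr)=o(L),
\end{equation}
and all terms of the second sum are nonnegative.

\medskip\noindent\textbf{Step 5. A position used by almost all words.}
Fix $r\ge2$ with $242\varepsilon_r<\frac12$. For plain $a$, let $Z_a$ be the set of words of $X_a$ that contain a letter $b$, at a position of $[r]$, such that $b'$ occurs in $V^a$. We claim that
\begin{equation}\label{Z}
\sum_a\vol(Z_a)\le2r.
\end{equation}
Fix $b$, and let $P$ be the set of positions used by $V/b'$. They are pure in $V^b$. A word $v\in V^b$ is put into $Z_a$ on account of $b$ for at most $|v\cap P|$ letters $a$. By Lemma \ref{pure}(b), $\sum_{v\in V^b}2^{-k}|v\cap P|\le1$. Summing over $b$ gives \eqref{Z}.

All positions of $[r]$ are pure in $X_a\setminus Z_a$. Let $T_a$ consist of the words $v\in X_a\setminus Z_a$ with $v\cap[r]=\tau_a\cap[r]$. Apply Lemma \ref{pure}(b) to the link of $X_a\setminus Z_a$ at $\tau_a$. Since $2\gamma-1\ge\frac18$,
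\[
\vol(T_a)\ge2\vol(X_a\setminus Z_a)-h_a\ge\tfrac18h_a-2\bigl(\gamma h_a-\vol(X_a)\bigr)-2\vol(Z_a).
\]
Let $\cA$ be the set of plain letters with $\vol(T_a)\ge h_a/10$. By \eqref{links} and \eqref{Z},
\[
H:=\sum_{a\in\cA}h_a=(1+o(1))L.
\]

Choose $a\in\cA$ with probability $h_a/H$, and then choose $v$ uniformly from $T_a$. A word belongs to at most $L+n_0$ of the sets $T_a$, so each word has probability at most $11\cdot2^{-k}$ far enough in the sequence. Hence $\sigma_j=\Pr(v\text{ uses }j)\le11m_j$. By Lemma \ref{random}(a) and \eqref{tail},
\begin{equation}\label{energy}
\sum_{j\le r}\sigma_j^2\ge2-121\varepsilon_r-o(1).
\end{equation}
Let $J\subseteq[r]$. The set $\cB_{a'}$ covers a fraction at least $1-\eta$ of the box of $(\tau_a\setminus\{a\})\cup\{a'\}$. Freeing the coordinates in $J$, we get $\Pr(\cB^J_{a'})\ge(1-\eta)h_a2^{|\tau_a\cap J|}$. So \eqref{cover} gives
\[
\E\,2^{|v\cap J|}=\frac1H\sum_{a\in\cA}h_a2^{|\tau_a\cap J|}\le|J|+1+o(1).
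\]
Thus Lemma \ref{major} applies to the words $v\cap[r]$, weighted by their probabilities divided by $1+o(1)$. Comparing \eqref{squares} with \eqref{energy}, we find $j\le r$ with $\sigma_j\ge1-242\varepsilon_r-o(1)$.

The letters $a\in\cA$ for which $\tau_a$ uses $j$ have $\sum h_a=\sigma_jH$. For these letters all words of $X_a$ use $j$, and a word lies in at most $L+n_0$ of the sets $X_a$. By \eqref{links},
\[
(L+n_0)m_j\ge\gamma\sigma_jH-o(L).
\]
Hence $\liminf\max_jm_j\ge\gamma(1-242\varepsilon_r)$. Letting $r\to\infty$ finishes the proof.
\end{proof}

Call a code \emph{$0$-deep} if its volume is at least $11/20$. Call it \emph{$(i+1)$-deep at $a$} if both its links at $a$ and $a'$ are $i$-deep, and \emph{$(i+1)$-deep} if this holds for some letter $a$. Every $i$-deep code has volume at least $11/20$, so its tight words have volume at least $1/10$.

\begin{lemma}\label{exact}
Let $k>300$, and let $V\in\cC$ be a $k$-code that is $300$-deep at $a$. If some word of $V$ contains neither $a$ nor $a'$, then $\vol(V)<g_{k-1}$.
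\end{lemma}

\begin{proof}
Let $R=V\setminus(V^a\cup V^{a'})$ and $\rho=\vol(R)>0$. Choose $z$ uniformly from $R$ and put $\varphi_b=\Pr(b\in z)$. The sets of mixed positions of $V/a$ and $V/a'$ are disjoint. By Lemma \ref{random}(a) we may assume that for $B=V/a'$ and its set $C$ of mixed positions,
\begin{equation}\label{half}
\sum_{b\text{ in }C}\varphi_b\varphi_{b'}\le\tfrac12.
\end{equation}

Since $B$ is $299$-deep, it comes with a complete binary tree of depth $299$. The nodes are words $\lambda$, the root is the empty word, the children of $\lambda$ are $\lambda\cup\{b_\lambda\}$ and $\lambda\cup\{b_\lambda'\}$, and each $B/\lambda$ has volume at least $11/20$. Let $C_\lambda\subseteq C$ be the set of mixed positions of $B/\lambda$. By Lemma \ref{pure}(a), the letters $b_\lambda$ lie at distinct positions of $C$, and the sets $C_\lambda$ of nodes at the same depth are disjoint.

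A word of $R$ that does not clash with $\lambda$ clashes in $C_\lambda$ with every tight word of $B/\lambda$. Applied to the two children of the root, this shows that every word of $R$ has at least two letters in $C$. It is now enough to find $y\in\{0,1\}^C$ with $\vol(R|y)>4\rho$. Indeed, Lemma \ref{fill}(b) then gives $\vol(V/a)+2\rho<g_{k-1}$, and
\[
\vol(V)=\tfrac12\bigl(\vol(V/a)+2\rho\bigr)+\tfrac12\vol(B)<g_{k-1}.
\]

Suppose that there is no such $y$. Then $\sum_{b\text{ in }C}\varphi_b^2\le4$ by Lemma \ref{random}(b). Let $r_\lambda$ be the probability that $z$ does not clash with $\lambda$, and let $E_i$ be the sum of $r_\lambda^2$ over the nodes of depth $i$.

For a leaf $\lambda$, let $\psi_b$ be the fraction of the tight words of $B/\lambda$ that contain $b$. Lemma \ref{random}(b) gives $\sum_b\psi_b^2\le10$. Since $r_\lambda\le\sum_{b\text{ in }C_\lambda}\varphi_b\psi_{b'}$, the Cauchy--Schwarz inequality yields $r_\lambda^2\le10\sum_{b\text{ in }C_\lambda}\varphi_b^2$. Hence $E_{299}\le40$.

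For an inner node write $r_\lambda=u_\lambda+v_\lambda+s_\lambda$, according as $z$ contains $b_\lambda$, $b'_\lambda$, or neither. The values of $r$ at the children are $u_\lambda+s_\lambda$ and $v_\lambda+s_\lambda$, and
\[
(u_\lambda+s_\lambda)^2+(v_\lambda+s_\lambda)^2=r_\lambda^2-2u_\lambda v_\lambda+s_\lambda^2.
\]
We have $E_0=1$, and $\sum_\lambda2u_\lambda v_\lambda\le\frac12$ by \eqref{half}. Summing over the levels, we get $E_i\ge\frac12$ for all $i$, and $\sum_\lambda s_\lambda^2\le E_{299}\le40$. Also $\sum_\lambda(u_\lambda^2+v_\lambda^2)\le4$. Therefore
\[
\frac{299}2\le\sum_{i=0}^{298}E_i\le3\sum_\lambda(u_\lambda^2+v_\lambda^2+s_\lambda^2)\le132,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Take any sequence of $k$-codes in $\cC$ of volume $g_k$, with $k\to\infty$. Since $\gamma>11/20$, repeated application of Lemma \ref{stable} shows that all but finitely many of them are $300$-deep. As $g_k\ge g_{k-1}$, Lemma \ref{exact} shows that these codes split. So for large $k$ every $k$-code of volume $g_k$ splits. The volume of such a code is the mean of the volumes of two links, whence $g_k\le g_{k-1}$. Thus $g_k$ is eventually constant.
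\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{codes}}

\begin{proof}[Proof of Theorem \ref{codes}]
The first assertion follows from \eqref{double} and \eqref{recur}. By \cite[Theorem A]{GKP} and \eqref{SG} we have $G_5\ge18$, so $\gamma_1\ge9/16>39/70$.

If $\gamma_1>\frac23\gamma_2$, then $\kappa(\cR_1)<\gamma_1$ by Lemma \ref{index}(c). Theorem \ref{split} for $\cR_1$ gives (i).

If $\gamma_1=\frac23\gamma_2$, then $\gamma_2\ge27/32>2/3\ge\kappa(\cR_2)$. Theorem \ref{split} for $\cR_2$ gives $G^{(2)}_k=\gamma_22^k$ for large $k$. Put $D_k=\gamma_12^k-G_k\ge0$. For large $k$ we have $G^{(2)}_{k-1}=\frac34\gamma_12^k$, so \eqref{recur} reads $D_k\le D_{k-2}$. Moreover, $3D_k=2G^{(2)}_k-3G_k$ is an integer. Hence $D_k$ is eventually constant for $k$ of either parity.
\end{proof}

It remains to turn extremal codes into simplices that actually touch. Fix a realizable code $V_0$ and a colored code $W_0$, together with realizations. We call them \emph{seeds}, and we assume the following.
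\begin{enumerate}
\item[($*$)] For each word of $W_0$ there is a point with $\ell_p=\ell_q=0$ at which the functions of all its letters other than the color are positive.
\end{enumerate}

A \emph{scheme} is a finite binary tree whose inner nodes are \emph{simple} or \emph{double}. A simple node has a position of its own, and its left and right edges carry the two letters $b,b'$ of that position. A double node has two positions of its own, with letters $p,q$. Its right edge carries $p'$ and $q'$, its left edge carries nothing, and its left subtree has no double node. Each leaf in that left subtree receives a copy of $W_0$ with the colors $p,q$. Every other leaf receives a copy of $V_0$. Apart from the colors, each copy has its own positions. To each word of a copy we add the letters on the path from the root to its leaf. The resulting words form a code.

\begin{lemma}\label{touch}
For fixed seeds and all sufficiently large $k$, the following holds. If a scheme produces a $k$-code $V$, then there is a neighborly family of $|V|$ simplices in $\R^{k-1}$.
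\end{lemma}

\begin{proof}
Suppose that affine functions are assigned to the letters. We call a letter positive at a point if its function is. Two words clashing in the letters $b,b'$ \emph{meet} if there are two points at which all their other letters are positive and $\ell_b$ has opposite signs. This property survives small perturbations. If both words define simplices and they meet, then the segment between the two points contains a relative interior point of a facet of each. The simplices are then neighborly.

\medskip\noindent\textbf{Step 1. Words at different leaves.}
Let the seeds be realized in dimensions at most $s$, and let $k-1\ge2s+4$. We use $2s+4$ of the coordinates of $\R^{k-1}$: a monic cubic polynomial $f\in\R^3$, a number $z_0$, and two vectors $z_1,z_2\in\R^s$. Number the leaves $1,2,\ldots$ from left to right. For an inner node $\nu$, let $x_\nu$ be the half-integer that separates the leaves of its two subtrees. Put
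\[
\ell_b=f(x_\nu)\quad\text{if $\nu$ is simple},\qquad
\ell_p=\delta(f(x_\nu)+z_0),\quad\ell_q=\delta(f(x_\nu)-z_0)\quad\text{if $\nu$ is double},
\]
where $\delta>0$ is small. For the leaf $i$, define an affine map $\Theta_i$ to the space in which its seed is realized. For $V_0$, its components are the first few coordinates of $z_1+iz_2$. For $W_0$, they are the two functions $\ell_p,\ell_q$ of its colors, followed by the first few coordinates of $z_1+iz_2$. The letters of the copy at $i$ get the functions of the seed composed with $\Theta_i$.

Let $u,v$ be words at leaves $i<j$ whose paths part at $\nu$. Take $z_0=0$ and
\[
f(X)=(X-i)(X-x_\nu)(X-j).
\]
Let $\mu\ne\nu$ be a node on one of the two paths. If that path turns left at $\mu$, then $x_\mu\in(i,x_\nu)$ or $x_\mu>j$, so $f(x_\mu)>0$. If it turns right, then $x_\mu<i$ or $x_\mu\in(x_\nu,j)$, so $f(x_\mu)<0$. Thus all letters of $u$ and $v$ that belong to nodes other than $\nu$ are positive.

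The vectors $z_1+iz_2$ and $z_1+jz_2$ can be prescribed independently. We choose them so that the remaining letters from the two seeds are positive. For $W_0$ this is possible by ($*$), if $\delta$ is small enough for the finitely many polynomials $f$ in use.

If $\nu$ is simple, adding small constants of either sign to $f$ shows that $u$ and $v$ meet. If $\nu$ is double and $u$ has the color $p$, we first pass to $f-\epsilon$ and $z_0=\epsilon$ with small $\epsilon>0$. Then $\ell_p=0$ and $q'$ is positive, and we conclude in the same way. For the color $q$, take $z_0=-\epsilon$.

\medskip\noindent\textbf{Step 2. Simplices, and words at the same leaf.}
Let $t_1,\dots,t_N$ be the functions of the letters on the path to the leaf $i$. Together with the components of $\Theta_i$ these are $k-1$ functions. Perturb the functions of the nodes and the other components of the maps $\Theta_i$ so that, for every $i$, these $k-1$ functions form an affine coordinate system. In the coordinates $(\Theta_i,\epsilon t_1,\dots,\epsilon t_N)$, replace the functions of the copy at $i$ by the lifted functions of Lemma \ref{lift}. The colors keep their functions, and every word now defines a simplex. For small $\epsilon>0$ the change is small, so words at different leaves still meet.

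We are still free to choose the numbers $\xi^h_a$. For large $k$ the length $N$ is large, so we can reserve an index $h$ for each ordered pair $(u,v)$ of distinct words of the seed. Apart from the colors, make $\xi^h$ positive on all letters of $u$ and on all letters of $v$ except the clashing one. By Lemma \ref{lift}, these letters are positive at the point whose coordinates are $0$ and the $h$-th unit vector. Moving this point slightly makes $t_1,\dots,t_N$ and the colors positive too. The points obtained for $(u,v)$ and $(v,u)$ show that the two words meet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $c=2\gamma_1$. By \eqref{SG} and \eqref{double}, $S_d\le G_{d+1}\le c\,2^d$. In both cases of Theorem \ref{codes}, $\gamma_1$ is rational and $\gamma_12^k-G_k$ eventually depends only on the parity of $k$. So it suffices to prove that $S_{k-1}\ge G_k$ for large $k$.

In case (i), let $V_0$ be a realizable $r$-code with $\gamma_12^r$ words. The complete binary tree of depth $k-r$, with simple nodes only, produces a $k$-code with $\gamma_12^k=G_k$ words. Lemma \ref{touch} applies.

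In case (ii), take a colored $(m+1)$-code $W$ with $N=\gamma_22^m$ words, where $m\ge2$. We first arrange ($*$). Let $\xi^h$ be positive on the letters of the $h$-th word other than its color. For each choice of signs, lift a copy of $W$ with $\pm t_1,\dots,\pm t_N$; the copies share only their colors. Place the copies at the leaves of a complete binary tree of depth $N$ whose inner nodes have distinct positions, giving the function $t_h$ to all nodes of the $h$-th level. We obtain a colored $w$-code $W_0$, where $w=m+1+N$, with $\gamma_22^{w-1}$ words. The $h$-th word of each copy satisfies ($*$) near the point where $x=0$ and $t$ is plus or minus the $h$-th unit vector.

Fix a parity. Choose $r\ge w$ of that parity such that $D_k=D_r$ for $k=r,r+2,\dots$, and let $V_0$ be a realizable $r$-code with $G_r$ words. For such $k$, form a path of double nodes labeled $k,k-2,\dots,r+2$, joined by right edges and ending in a leaf. As the left subtree of the node labeled $j$, take the complete binary tree of depth $j-w$ with simple nodes. This subtree contributes $\gamma_22^{j-1}=\frac34\gamma_12^j$ words. The scheme therefore produces a $k$-code with
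\[
G_r+\gamma_1(2^k-2^r)=\gamma_12^k-D_r=G_k
\]
words, and Lemma \ref{touch} applies again.
\end{proof}

\section{Results on the Structure of Extremal Families}

The last proof shows that, for all large $d$, an extremal family can be built from at most three fixed seeds, and that $S_d=G_{d+1}$. Thus in high dimensions the maximum does not change if we only ask that every two simplices lie on opposite sides of exactly one common facet hyperplane. In case (i) of Theorem \ref{codes} we can describe all extremal families further.

\begin{corollary}\label{half-half}
Suppose that $\gamma_1>\frac23\gamma_2$, which holds in particular if $\gamma_2<27/32$. Then for all large $d$ we have $S_d=c\,2^d$. Moreover, every neighborly family of $S_d$ simplices in $\R^d$ has a hyperplane that contains a facet of each member and has half of the members on each side.
\end{corollary}

\begin{proof}
The code of such a family has $G_{d+1}=2G_d$ words, so it splits by Theorem \ref{codes}(i). Each of the two links has at most $G_d$ words.
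\end{proof}

Two words of a code are \emph{twins} if they use the same positions. Let $M_k$ be the largest size of a $k$-code without twins. Kisielewicz \cite[Remarks 2]{K} conjectured that every such code with at least $3\cdot2^{k-2}$ words splits. Theorem \ref{split} confirms this for the largest codes when $k$ is large.

\begin{corollary}
For all large $k$ we have $M_k=2M_{k-1}$, and every $k$-code without twins that has $M_k$ words splits.
\end{corollary}

\begin{proof}
The codes without twins form an admissible class. Doubling shows that $M_k/2^k$ is nondecreasing, and the code $\{00*,1{*}0,*11\}$ shows that its limit is at least $3/4$. By Lemma \ref{index}(b), Theorem \ref{split} applies.
\end{proof}

\begin{remarks}
We have not determined $c$, and the proof gives no explicit dimension from which the formula holds. Nor have we decided which case of Theorem \ref{codes} occurs, so we do not know whether $e_0$ and $e_1$ vanish. The second case corresponds to an actual construction, namely \eqref{recur}, and can be excluded only by comparing the two limits. By Corollary \ref{half-half}, the bound $\gamma_2<27/32$ would suffice.
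\end{remarks}

\begin{thebibliography}{99}
\bibitem{AZ} M. Aigner, G. M. Ziegler, \emph{Proofs from THE BOOK}, 4th ed., Springer, Berlin, 2010.
\bibitem{Bag} F. Bagemihl, A conjecture concerning neighboring tetrahedra, \emph{Amer. Math. Monthly} 63 (1956), 328--329.
\bibitem{Bas} V. J. D. Baston, \emph{Some Properties of Polyhedra in Euclidean Space}, Pergamon Press, Oxford, 1965.
\bibitem{GP} R. L. Graham, H. O. Pollak, On embedding graphs in squashed cubes, in: \emph{Graph Theory and Applications}, Lecture Notes in Math. 303, Springer, 1972, 99--110.
\bibitem{GKP} J. Grytczuk, A. P. Kisielewicz, K. Przes{\l}awski, More than $2^d$ neighbourly simplices in $\R^d$, arXiv:2611.35194.
\bibitem{K} A. P. Kisielewicz, On the number of neighborly simplices in $\R^d$, \emph{Ann. Comb.} 28 (2024), 733--748; revised version, arXiv:2310.19965.
\bibitem{KP} A. P. Kisielewicz, K. Przes{\l}awski, There are at most $2^{d+1}-2$ neighbourly simplices in dimension $d$, arXiv:1902.05597.
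\bibitem{Kul} O. Kullmann, Constraint satisfaction problems in clausal form, arXiv:1103.3693.
\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.
\bibitem{Per} M. A. Perles, At most $2^{d+1}$ neighborly simplices in $E^d$, \emph{North-Holland Math. Stud.} 87 (1984), 253--254.
\bibitem{SST} R. H. Sloan, B. Sz\"or\'enyi, G. Tur\'an, On $k$-term DNF with the largest number of prime implicants, \emph{SIAM J. Discrete Math.} 21 (2008), 987--998.
\bibitem{Z81} J. Zaks, Neighborly families of $2^d$ $d$-simplices in $E^d$, \emph{Geom. Dedicata} 11 (1981), 505--507.
\bibitem{Z91} J. Zaks, No nine neighborly tetrahedra exist, \emph{Mem. Amer. Math. Soc.} 91 (1991), no. 447.
\end{thebibliography}

\end{document}
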